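\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\boldsymbol{\mathcal{P}}_\R}
\newcommand{\sPH}{\boldsymbol{\mathcal{PH}}_\R}
\newcommand{\PH}{\mathbf{PH}_\R}
\newcommand{\Lev}[1]{\boldsymbol{\Lambda}^{(#1)}\sP}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title[The hierarchy of constructible sheaves]{The polynomial hierarchy of constructible sheaves collapses to its first level}
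\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14P10, 14P25; Secondary 68Q15}
\keywords{constructible sheaves, polynomial hierarchy, Toda's theorem, six operations}

\begin{abstract}
Basu defined a class $\sP$ of sequences of constructible sheaves, and above it a hierarchy $\sPH$ whose levels count nested direct images. We prove that this hierarchy collapses: each of its members is isomorphic, in the derived category, to a truncation of a single direct image of a member of $\sP$. This implies Basu's conjectured sheaf-theoretic Toda theorem, which concerns only the Euler characteristics of stalks. We also determine the hierarchy. It consists of the complexes of singly exponential size that are locally constant along a partition with point location in the Blum--Shub--Smale class $\PH$. Equivalently, it consists of the complexes that can be built in polynomially many steps from the cohomology of the universal real quartic. It is closed under all six Grothendieck operations, and it is strictly larger than $\sP$.
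\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantifier records whether the fibers of a projection are empty or full. The derived direct image records their cohomology and the way it varies. Basu \cite{Basu} used this observation to lift the Blum--Shub--Smale (B-S-S) theory \cite{BCSS} from sets to constructible sheaves. He started from a class $\sP$ of complexes whose strata and stalk dimensions can be found in polynomial time, and built classes $\Lev{1},\Lev{2},\dots$ by alternating direct images with truncations, sums, tensor products and pull-backs. Their union is $\sPH$.

Two consecutive direct images compose to one, but a truncation between them prevents this. For instance, a typical object of the second level is a term $R^ig_*R^jf_*\Q_S$ of a Leray spectral sequence, and in general it cannot be read off from $R(gf)_*\Q_S$. This is how the hierarchy models alternation of quantifiers.

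Basu conjectured that each positive level differs from $\sP$. He also conjectured an analog of Toda's theorem \cite{Toda}: the stalkwise Euler characteristic of a member of $\sPH$ is always that of a member of $\Lev{1}$. He asked whether $\sP$ is closed under $\RHom$, and he proposed finding complete sheaves and bringing Verdier duality into the theory \cite[Sections 3, 5, 6]{Basu}. We treat all of these questions by determining the hierarchy.

\subsection{The structure of the hierarchy}
We call a sequence of complexes \emph{tame} if its stalks have singly exponential size and it is locally constant along a partition for which point location is in $\PH$. We call it \emph{generated} if it is a direct summand of a complex obtained, by polynomially many mapping cones, from pull-backs of the cohomology of the universal real quartic hypersurface. Precise definitions are in Section \ref{sec:def}.

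\begin{theorem}\label{thm:main}
Let $F=(F_n)_{n>0}$ be a sequence of constructible complexes on spheres, or products of spheres, $X_n$ of polynomial dimension. The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ belongs to $\sPH$.
\item[(b)] $F$ is tame.
\item[(c)] $F$ is generated.
\item[(d)] There are polynomials $a(n),k(n)\ge0$ and a sequence $(H_n)\in\sP$ on $\Sp^{k(n)}\times X_n$ such that
$F_n\cong\tau^{\le a(n)}R\pi_{n,*}H_n$, where $\pi_n$ is the projection to $X_n$.
\end{enumerate}
In particular, $\sPH=\Lev{1}$.
\end{theorem}

Condition (b) describes the hierarchy without any sheaf operation and without any compactness restriction on quantifiers. Condition (c) is a completeness theorem for the sheaf attached to the standard $\mathbf{NP}_\R$-complete problem, the feasibility of a quartic. This sheaf is complete for the whole hierarchy.

For a class $\mathcal C$ of sequences of complexes, let $\mathbf{Eu}(\mathcal C)$ be the class of their stalkwise Euler characteristics. Basu's counting class is $\#\sP=\mathbf{Eu}(\Lev{1})$.

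\begin{corollary}\label{cor:main}
\begin{enumerate}
\item $\mathbf{Eu}(\sPH)=\#\sP$.
\item $\sPH$ is closed under cones, direct summands, Verdier duality, $\otimes$ and $\RHom$. It is closed under $Rf_*,Rf_!,f^{-1},f^!$ for continuous maps $f$ with graph in $\PH$.
\item $\sP\subsetneq\Lev{1}=\Lev{2}=\cdots$, and $\sP$ is not closed under $\RHom$.
\end{enumerate}
\end{corollary}

The definition of $\sP$ restricts strata and stalks, and leaves the gluing morphisms between strata free. Our proof uses this freedom, and it does not compute the morphisms. The two negative statements in (3) are easy consequences of the same freedom. They say nothing about $\mathbf P_\R$ vs.\ $\mathbf{NP}_\R$. The work lies in the collapse, because the strata of a higher direct image are cut out by discriminants of exponential degree and carry nontrivial monodromy. Both features must be reproduced from sets decidable in polynomial time.

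\subsection{Earlier work and the method of proof}
Basu \cite{Basu} proved that members of $\sPH$ admit subordinate partitions of singly exponential size. Condition (b) strengthens this to a description by formulas of polynomial length, and Theorem \ref{thm:main} gives a converse. Basu and Zell \cite{BZ} reduced alternating quantifiers over compact sets to the computation of Betti numbers, using iterated joins. Their theorem concerns sets, where no monodromy or extension class has to be recovered. For inputs given by bits, Meiburg \cite{Meiburg} has recently placed each level of the real hierarchy in the counting hierarchy. We know of no earlier collapse result for the sheaf classes.

The proof has three parts. We first show that a polynomially long sequence of closure operations can be expressed with boundedly many quantifier alternations. We use this to cut any locally closed set of $\PH$ into polynomially many pieces, again in $\PH$, on whose components all its local systems become trivial (Theorem \ref{thm:contract}). Finally we show that every morphism between two direct images can be realized by gluing, at an additive cost in dimension (Lemma \ref{lem:glue}). This recovers all extension classes without describing any of them.

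Several ideas are borrowed. Towers of infinitesimals whose length is governed by dimension come from Gabrielov and Vorobjov \cite{GV}. Related approximations of quantified formulas appear in \cite{MV,SS}. The curves in Section \ref{sec:contract} are modeled on Canny's roadmaps \cite{Canny}. Parametrized paths were used to construct contractible covers by Basu, Pollack and Roy \cite{BPR08}. Lemma \ref{lem:descent} is a form of the descent used in \cite{GVZ,BZ}, and we prove it by tensor nilpotence as in \cite{Mathew}. Measuring objects by cones and summands follows \cite{BV,Rouquier}.

Section \ref{sec:def} contains the definitions. Sections \ref{sec:limits} and \ref{sec:contract} are purely semi-algebraic. Section \ref{sec:complete} proves completeness and closure under the six operations, and Section \ref{sec:collapse} proves the collapse.

\section{Main definitions}\label{sec:def}

\subsection{Sets in the B-S-S polynomial hierarchy}

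\begin{notation}
Sets, maps, numbers and complexes are sequences indexed by $n>0$, and we suppress the index. A number is \emph{polynomial} if its absolute value is at most $q(n)$ for some polynomial $q$, and \emph{exponential} if it is at most $2^{q(n)}$. All dimensions of ambient spaces are polynomial.

A \emph{list} is a family $(A_{n,j})_{1\le j\le q(n)}$ with $q$ polynomial. We view it as one sequence by enumerating the pairs $(n,j)$ lexicographically. The new index is polynomially related to $n$. Hence every statement about sequences applies to lists, with bounds that are uniform in $j$.

We put $I=[-1,1]$. Distances are taken in the maximum norm $|\cdot|$, and $\|\cdot\|$ is the Euclidean norm. Machines have finitely many real constants and receive $n$ in unary.
\end{notation}

\begin{definition}[Definable sets]
A \emph{circuit} is a division-free arithmetic circuit of polynomial size. Its constants are $1$, $1/2$, and the entries of a finite tuple $c$ of reals independent of $n$. A set is \emph{definable} if it is given by a prenex formula of polynomial length, with a number of quantifier blocks independent of $n$, whose atoms are sign conditions on circuits. A map or a family of sets is definable if its graph is. We add the word \emph{rational} when $c$ is empty.
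\end{definition}

\begin{remark}\label{rem:advice}
The definable sets are exactly those of $\PH$. One inclusion is the usual translation of computations into existential formulas \cite{BCSS}. For the other, one extra machine constant can hold a string of polynomial length for every $n$, written consecutively with digits $0,1$ in base $4$. The machine reads the $n$-th string in polynomial time.
\end{remark}

Definability is preserved by a bounded number of first-order operations, and by unions and intersections of lists. By effective quantifier elimination \cite[Theorem 14.16]{BPR}, a definable set has a quantifier-free description by polynomials of exponential degree. In the rational case their coefficients are integers of exponential bit size.

We also use standard semi-algebraic geometry \cite{BCR}. In particular, $\dim(\overline A\setminus A)<\dim A$ for $A\neq\emptyset$. Hardt's theorem says that a continuous semi-algebraic map is a product over each piece of a finite semi-algebraic partition of its target, compatibly with finitely many given semi-algebraic subsets.

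\subsection{Classes of constructible sheaves}
A \emph{complex} is a semi-algebraically constructible object of the bounded derived category of sheaves of $\Q$-vector spaces \cite{KS}. It is \emph{locally constant} on a subset if its cohomology sheaves are. For $S$ locally closed, $\Q_S$ is the constant sheaf extended by zero.

\begin{definition}[Basu \cite{Basu}]
A complex on a sphere or a product of spheres belongs to $\sP$ if:
\begin{enumerate}
\item its stalk cohomology lies in polynomial degrees and has exponential dimension;
\item it is locally constant on each piece of a partition into exponentially many locally closed semi-algebraic sets;
\item a machine computes, in polynomial time, the index of the piece containing a given point and the Poincar\'e polynomial of the stalk there.
\end{enumerate}
Put $\Lev{0}=\sP$. The class $\Lev{p}$ is the smallest class that contains $R\pi_*G$ for all $G\in\Lev{p-1}$ and projections $\pi$ along a sphere, and is closed under direct sums, tensor products, truncations at polynomial degrees, and pull-backs by such projections. Finally $\sPH=\bigcup_p\Lev{p}$.
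\end{definition}

\begin{definition}[Tame complexes]
A \emph{space} is a locally closed definable subset of a cube $I^m$. A complex $F$ on a space $X$ is \emph{tame} if:
\begin{enumerate}
\item[(T1)] its stalk cohomology lies in polynomial degrees and has exponential dimension;
\item[(T2)] it is locally constant on each fiber of a definable map $\iota:X\to I^k$ with finite image.
\end{enumerate}
A \emph{layering} of $X$ is a definable list of closed subsets $X=X_0\supset X_1\supset\dots\supset X_\ell=\emptyset$. Its \emph{layers} are the spaces $X_j\setminus X_{j+1}$.
\end{definition}

\begin{definition}[Generated complexes]
Let $V_k$ be the set of pairs $(f,y)$, where $f$ is a real quartic form in $k+1$ variables and $y\in\Sp^k$ is a zero of $f$. The \emph{universal quartic complex} $\mathcal Q_k$ is the derived direct image of $\Q_{V_k}$ on the vector space of forms.

A complex on a compact space $X$ is \emph{elementary} if it is $\phi^{-1}\mathcal Q_k$ for a polynomial map $\phi$ computed by a circuit. It is a \emph{tower} if it is the last term of a chain $0=G_0\to G_1\to\dots\to G_\ell$ with
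\[
\cone(G_{i-1}\to G_i)\cong E_i^{\oplus N_i}[d_i],
\]
where $(E_i)$ is a list of elementary complexes, the $N_i$ are exponential, and the $d_i$ are polynomial. It is \emph{generated} if it is a direct summand of a tower.
\end{definition}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item Tameness is preserved by direct sums, tensor products, cones, summands, truncations, extension by zero, and pull-back by continuous definable maps.
\item An iterated extension of a list of towers is a tower. An iterated extension of a list of generated complexes is generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Local systems of finite rank on a semi-algebraic set are closed under kernels, cokernels, extensions and tensor products. So (1) follows by pairing, extending or composing the maps $\iota$. In (2), the chains concatenate by the octahedral axiom. If $F$ is an extension of $B$ by $A$, then $F\oplus A'\oplus B'$ is an extension of $B\oplus B'$ by $A\oplus A'$, which handles summands.
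\end{proof}

\section{Limits in the real polynomial hierarchy}\label{sec:limits}

The phrase ``for $1\gg\eps_1\gg\dots\gg\eps_r$'' means for all small $\eps_1>0$, then for all small $\eps_2>0$, and so on. Written out, it has unboundedly many alternations. The following familiar device removes them.

\begin{lemma}\label{lem:inf}
Let $A\subset\R^m\times\R^r$ be definable. There is an exponential $N_0$ such that, for all $N\ge N_0$ and all $x$, we have $(x,\eps_1,\dots,\eps_r)\in A$ for $1\gg\eps_1\gg\dots\gg\eps_r$ if and only if $(x,\eps,\eps^N,\dots,\eps^{N^{r-1}})\in A$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
Let $N_0$ exceed the degrees in a quantifier-free description of $A$. Fix $x$. In both regimes, a nonzero polynomial of this description has the sign of the coefficient of its monomial $\eps^\alpha$ with $(\alpha_r,\dots,\alpha_1)$ lexicographically least.
\end{proof}

We always take $N$ to be an exponential power of two, so that the powers of $\eps$ above are computed by a circuit.

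\subsection{Minimax functions}

\begin{definition}
A \emph{minimax function} is a function on $\R^m$ of the form
\[
g(x)=\max_{y_1\in I^{k_1}}\ \min_{y_2\in I^{k_2}}\cdots\ h(x,y_1,y_2,\dots),
\]
where the number of blocks is independent of $n$, blocks may be empty, and $h$ is a circuit that may also use absolute value gates.
\end{definition}

Minimax functions are continuous and definable. They are closed under negation, adding or substituting circuits, and taking a maximum or minimum over a further cube. The maximum or minimum of a list with a common pattern of blocks is a minimax function with the same pattern: give the members disjoint bound variables, and use $\max(a,b)=(a+b+|a-b|)/2$.

\begin{proposition}\label{prop:pointwise}
For every definable $A\subset\R^m$ there is a minimax function $g$, rational if $A$ is, such that $x\in A$ if and only if $g(x,\eps)>0$ for all small $\eps>0$.
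\end{proposition}

We say that $g$ \emph{represents} $A$. For $x\notin A$ we then have $g(x,\eps)\le0$ for all small $\eps>0$, since $g$ is semi-algebraic.

\begin{proof}
Write each bound variable as $u/v$ with $u,v\in I$ and $v\ne0$, and clear denominators. We may thus assume that quantifiers range over cubes. The atoms $P>0$ and $P\ge0$ are represented by $P$ and $P+\eps$. Conjunction and disjunction correspond to $\min$ and $\max$. This settles quantifier-free formulas. If $g$ represents $A$, then $x\notin A$ if and only if $\delta-g(x,\eps)>0$ for $1\gg\eps\gg\delta$. So Lemma \ref{lem:inf} handles complements.

It remains to treat one block $\exists y\in I^k$. Let $g(x,y,\eta)$ represent a set $B$, and put
\[
G=\max_{y\in I^k}\ \min_{0\le i\le k}\ \min_{v\in I^k}\ \max_{\delta_i\le\eta\le\eps_i}\ g(x,y+\delta_iv,\eta).
\]
This is a minimax function of $x$ and the $\eps_i,\delta_i$. Fix $x$. We claim that, for $1\gg\eps_0\gg\delta_0\gg\dots\gg\eps_k\gg\delta_k$, we have $G>0$ exactly when the fiber $B_x$ meets $I^k$. Lemma \ref{lem:inf} then finishes the proof.

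If $y\in B_x\cap I^k$, then $g(x,y,\eps_i)>0$ for small $\eps_i$. By continuity this persists on a small cube around $y$, so $G>0$.

Now suppose that $B_x\cap I^k=\emptyset$. Let $U_\eps$ be the set of $z$ with $g(x,z,\eta)>0$ for some $\eta\in(0,\eps]$. Define compact semi-algebraic sets
\[
Z_{k+1}=I^k,\qquad Z_i=\bigcap_{\eps>0}\overline{Z_{i+1}\cap U_\eps}\quad(i=k,\dots,0).
\]
The semi-algebraic function $\beta(z)=\sup\{\eps\le1:z\notin U_\eps\}$ is positive on $I^k$, and it is at most $\eps$ on $U_\eps$. Thus $\beta|_{Z_{i+1}}$ is discontinuous at every point of $Z_i$. The dimension therefore drops at each step, and $Z_0=\emptyset$.

Put $\delta_{-1}=1$. By compactness, once $\delta_{i-1}$ is fixed and $\eps_i$ is small, each point of $Z_{i+1}\cap U_{\eps_i}$ is within $\delta_{i-1}/2$ of a point of $Z_i$. We also have $\delta_i\le\delta_{i-1}/2$. Suppose that $y$ witnesses $G>0$. If some $z\in Z_{i+1}$ is within $\delta_i$ of $y$, then $z\in U_{\eps_i}$, so some point of $Z_i$ is within $\delta_{i-1}$ of $y$. Starting from $z=y\in Z_{k+1}$, we obtain a point of $Z_0$. This is a contradiction.
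\end{proof}

For compact sets the limit can be removed.

\begin{proposition}\label{prop:compact}
Every compact definable $K\subset I^m$ has the form $\{x:G(x)\ge0\}$ for a minimax function $G$.
\end{proposition}

\begin{proof}
Suppose first that $K$ is rational. Let $g$ represent $\R^m\setminus K$, and put
\[
G_1(x,r,\eps,\delta)=\min_{v\in I^m}\ \max_{\delta\le\eta\le\eps}\ g(x+rv,\eta).
\]
Consider $1\gg r\gg\eps\gg\delta$. For each fixed $x\notin K$ we have $G_1>0$. Indeed, the compact cube $x+rI^m$ misses $K$, so it is covered by finitely many open sets $\{g(\cdot,\eta)>0\}$ with $0<\eta\le\eps$. On the other hand, $G_1\le0$ on all of $K$ simultaneously. To see this, take a finite $r$-net in $K$, and take $\eps$ so small that $g(z,\eta)\le0$ for all points $z$ of the net and all $\eta\in(0,\eps]$.

Apply Lemma \ref{lem:inf} to both statements, and put $G_2(x,r)=G_1(x,r,r^N,r^{N^2})$. The set of $r$ such that $G_2(\cdot,r)\le0$ on $K$ is rational definable and contains all small $r>0$. By the bound on bit sizes and Cauchy's bound on roots, it contains $(0,r_0]$, where $r_0=2^{-2^q}$ with $q$ polynomial. We can take
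\[
G(x)=-\max_{0\le r\le r_0}\min\bigl(r,G_2(x,r)\bigr).
\]

In general, each constant is singled out by a fixed formula over a transcendence basis of the field generated by the constants. So we may assume that the tuple $c$ lies in $(-1,1)^s$ and is algebraically independent over $\Q$. Then $K$ is the fiber over $c$ of a rational definable set $K'\subset I^m\times I^s$. By Hardt's theorem, the set of $c'$ with $(\overline{K'})_{c'}\ne\overline{K'_{c'}}$ has empty interior. It is defined over $\Q$, so it does not contain $c$. Apply the rational case to $\overline{K'}$ and substitute $c$.
\end{proof}

\subsection{Layerings}
We give compact sets the Hausdorff metric, with the empty set as an isolated point.

\begin{proposition}\label{prop:layer}
Let $X\subset I^m$ be a space. Given a bounded number of definable families $(R_x)_{x\in X}$ of compact subsets of cubes, there is a layering of $X$ with $m+1$ layers such that each map $x\mapsto R_x$ is continuous on each layer.
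\end{proposition}

Taking singletons for the $R_x$, we see that definable maps to cubes are continuous on the layers of a layering. In particular, \emph{condition \textup{(T2)} holds if and only if $F$ is locally constant on the layers of a layering}.

The obvious construction takes loci of discontinuity $m+1$ times in succession. We need a lemma to bound the number of alternations. For a relation $T\subset I^a\times I^b$ and $Y\subset\R^b$, let $T[Y]$ be the closure of $\{u:(u,y)\in T\text{ for some }y\in Y\}$.

\begin{lemma}\label{lem:flatten}
Let $Y_0$ be a compact definable set, and let $T_1,\dots,T_r$ be a definable list of composable relations between cubes. Then the sets $Y_j=T_j[Y_{j-1}]$ form a definable list.
\end{lemma}

\begin{proof}
It suffices to treat $Y_r$. Let $g_j$ represent the complement of $T_j$. Let $T_j^\delta$ be the set of points $w$ of the cube with $g_j(w,\eta)\le0$ for all $\eta\in(0,\delta]$. These sets are compact, and they increase to $T_j$ as $\delta\to0$. Write $N_\eps$ for the closed $\eps$-neighborhood, and put
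\[
Y_0'=Y_0,\qquad Y_j'=N_{\eps_j}\bigl(T_j^{\delta_j}[Y'_{j-1}]\bigr).
\]
All these sets are compact, so no closure is actually taken. Membership in $Y'_r$ is expressed by one existential block for the intermediate points, followed by the conjunction of a definable list. It is therefore a definable condition on the point and the $\eps_j,\delta_j$.

We claim that $Y_j\subset Y_j'\subset N_{2\eps_j}(Y_j)$ for $1\gg\eps_j\gg\delta_j\gg\dots\gg\eps_1\gg\delta_1$. We argue by induction. The sets $T_j^\delta[Y_{j-1}]$ increase to a dense subset of the compact set $Y_j$. For small $\delta_j$ they are $\eps_j$-dense in it, which gives the first inclusion. With $\delta_j$ fixed, the compact sets $T_j^{\delta_j}[N_{2\eps}(Y_{j-1})]$ decrease to $T_j^{\delta_j}[Y_{j-1}]\subset Y_j$ as $\eps\to0$. So they eventually lie in $N_{\eps_j}(Y_j)$, which gives the second inclusion.

Hence $u\in Y_r$ if and only if $u\in Y_r'$ for $1\gg\eps_r\gg\dots\gg\delta_1$. Now apply Lemma \ref{lem:inf}.
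\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Extend the families by the empty set to $\overline X$, so that we may assume $X$ compact. Replace $R_x$ by $(R_x\times\{0\})\cup\{(0,1)\}$, and take the product of the families. We are left with one family of nonempty sets $R_x\subset I^k$.

Let $X_0=X$, and let $X_{j+1}$ be the closure of the set where $R|_{X_j}$ is discontinuous. By Hardt's theorem, $R$ is continuous on each piece $P$ of a finite semi-algebraic partition of $X_j$. Its discontinuities lie in the sets $\overline P\setminus P$. So the dimension drops at each step, and $X_{m+1}=\emptyset$.

Put $d(x,z)=\frac12\dist(z,R_x)$ for $z\in I^k$. This function is bounded and uniformly Lipschitz in $z$. Hence $R|_{X_j}$ is discontinuous at $x$ exactly when the closure of the graph of $d|_{X_j\times I^k}$ contains a point $(x,z,v)$ with $v\ne d(x,z)$. In other words $X_{j+1}=T''[T'[X_j]]$, where $T'$ consists of the pairs $((x,z,d(x,z)),x)$, and $T''$ consists of the pairs $(x,(x,z,v))$ with $v\ne d(x,z)$. By Lemma \ref{lem:flatten}, the list $(X_j)$ is definable.
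\end{proof}

\section{Removing monodromy}\label{sec:contract}

\begin{theorem}\label{thm:contract}
Every space $S\subset I^m$ has a layering with $m+1$ layers such that, for each connected component $P$ of each layer, the inclusion $P\to S$ is homotopic to a constant map.
\end{theorem}

To prepare for the proof, we join each point of $S$ to a fixed finite set. The path may have exponentially many segments, and we do not define it by a formula. We only define a curve that contains it.

\begin{lemma}\label{lem:curves}
There are a finite definable set $B\subset S$ and a definable family $(C_y)_{y\in S}$ of compact subsets of $S$ of dimension at most one, such that $C_y$ contains $B$ and a path from $y$ to a point of $B$.
\end{lemma}

\begin{proof}
Put $r(y)=\min(1,\dist(y,\overline S\setminus S))$ and $d=m+1$. Consider the compact set
\[
K=\{(t,y):y\in\overline S,\ -r(y)\le t\le0\}\subset I^d.
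\]
For $p\in K$ and $0\le k\le d$, let $K^k(p)$ be the set of $z\in K$ with $z_i=p_i$ for $i\le k$. Let $M^k(p)$ be the set of points of $K^k(p)$ that are lexicographically least in some neighborhood of themselves in $K^k(p)$. This set is finite. Otherwise it would contain an arc along which the lexicographic order is strictly monotone. Note that $M^d(p)=\{p\}$, and that $M^0$ does not depend on $p$.

Fix $k<d$ and $p$, and write $t=z_{k+1}$. Suppose that $\Gamma$ is a compact semi-algebraic set on which $t$ has finite fibers. By the same argument, $t$ has finitely many local minima on $\Gamma$. From any $z\in\Gamma$ we can \emph{descend} in $\Gamma$: we move inside the component of $z$ in $\Gamma\cap\{t\le t(z)\}$ to a point where $t$ is least on that component. That point is a local minimum of $t$ on $\Gamma$.

We use two such sets.
\begin{itemize}
\item Let $\Gamma$ be the closure of $\bigcup_{q\in K^k(p)}M^{k+1}(q)$. Let $E$ be the set of local minima of $t$ on $\Gamma$.
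\item For $s\in t(K^k(p))$, let $\nu(w,s)$ be the lexicographically first among the points of $K^k(p)\cap\{t=s\}$ nearest to $w$. Let $\Delta$ be the closure of the set of all $\nu(w,s)$ with $w$ in the finite set $\bigcup_{e\in E}M^{k+1}(e)$. Let $E'$ be the set of local minima of $t$ on $\Delta$.
\end{itemize}
In both cases $t$ has finite fibers before the closure is taken, and the closure adds finitely many points. Put $A^k(p)=\Gamma\cup\Delta$ and $D^k(p)=\{p\}\cup E\cup E'$. Define
\[
R^d(p)=A^d(p)=\{p\},\qquad R^k(p)=A^k(p)\cup\bigcup_{q\in D^k(p)}R^{k+1}(q).
\]
Then $R^k(p)$ is a compact subset of $K^k(p)$ of dimension at most one.

We claim that $R^k(p)$ contains a path from $p$ to $M^k(p)$, along which $z_{k+1}\le p_{k+1}$ if $k<d$. This is trivial for $k=d$, and we use descending induction. First move in $R^{k+1}(p)$ to a point of $M^{k+1}(p)\subset\Gamma$. Then repeat the following steps.
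\begin{enumerate}
\item Descend in $\Gamma$ to some $e\in E$. Move in $R^{k+1}(e)$ to some $w\in M^{k+1}(e)$.
\item If $w$ is a local minimum of $t$ on $K^k(p)$, then $w\in M^k(p)$, and we stop.
\item Otherwise, by curve selection, $\nu(w,s)$ is defined for $s$ just below $t(w)$ and tends to $w$ as $s\to t(w)$. So descending in $\Delta$ from $w$ leads to some $e'\in E'$ with $t(e')<t(e)$. Move in $R^{k+1}(e')$ to a point of $M^{k+1}(e')\subset\Gamma$.
\end{enumerate}
The value $t(e)$ strictly decreases from one round to the next, and $E$ is finite. So the process stops, which proves the claim.

Each relation $A^k$ and $D^k$ is obtained directly from $K$ by a bounded number of first-order operations. They therefore form a definable list. Moreover $z\in R^0(p)$ if and only if there are $j\le d$ and points $p=q_0,q_1,\dots,q_j$ with $q_{i+1}\in D^i(q_i)$ and $z\in A^j(q_j)$. So the family $R^0$ is definable.

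Forgetting the first coordinate maps $K\cap\{z_1<0\}$ to $S$. Let $B$ be the image of $M^0\cap\{z_1<0\}$. Let $C_y$ be the union of $B$ and the image of $R^0(-r(y),y)\cap\{z_1\le-r(y)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
We give each $C_y$ the structure of a graph, and arrange that the graph varies continuously on the layers.

For $0<a\le1$ put $\ell_a(z)=\frac1m\sum_ia^{i-1}z_i$. The set $C_y$ is a finite union of points and analytic arcs. So $\ell_a$ has finite fibers on $C_y$ for all but finitely many $a$. Let $a(y)$ be half the least element of the set consisting of $1$ and these exceptional values, and let $t_y=\ell_{a(y)}:C_y\to I$. The function $a$ is definable, since a semi-algebraic set is finite exactly when all its points are isolated.

Call $s\in I$ \emph{regular} for $y$ if $s\notin\{\pm1\}\cup t_y(B\cup\{y\})$ and every $z\in t_y^{-1}(s)$ is the center of a closed ball $D$ such that $t_y$ maps $C_y\cap D$ injectively onto a neighborhood of $s$. By Hardt's theorem, only finitely many values are not regular. Over the open interval between two consecutive non-regular values $s<s'$, the map $t_y$ is a proper local homeomorphism, hence a trivial covering. Each sheet is the graph of a bounded semi-algebraic function, so it extends continuously to $[s,s']$. We call these closed sheets \emph{edges}.

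Let $V_y$ be the finite set of points of $C_y$ over non-regular values. Encode an edge by $(s,s',z)$, where $z$ is its point over $(s+s')/2$, and let $W_y$ be the finite set of codes. Let $\sigma(y)$ be the minimum of $1$ and all nonzero numbers $|u_i-u_i'|$, where $u,u'$ both lie in $V_y$ or both lie in $W_y$. All of these are definable. By Proposition \ref{prop:layer}, there is a layering on whose layers $a(y)$, $C_y$, $V_y$, $W_y$ and $\sigma(y)$ are continuous. Let $P$ be a component of a layer.

Since $\sigma$ is locally bounded away from zero, the points of $V_y$ are locally given by continuous functions of $y\in P$, and the signs of all differences of their corresponding coordinates are locally constant. Numbering the points lexicographically gives continuous functions $v_1,\dots,v_N$ on all of $P$. Every continuous function $v$ on $P$ with $v(y)\in V_y$ is one of them. The same holds for $W_y$.

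Take one of the continuous codes $(s(y),s'(y),z(y))$. Let $e_y:[0,1]\to C_y$ be its edge, parametrized so that $t_y\circ e_y$ is affine and increasing. We show that $e_{y_i}\to e_y$ uniformly when $y_i\to y$ in $P$.

The maps $e_{y_i}$ are equicontinuous. If they were not, then along a subsequence there would be subarcs of diameter at least some $\eta>0$ on which the variation of $t_{y_i}$ tends to zero. A Hausdorff limit of these would be a connected subset of $C_y$, of diameter at least $\eta$, on which $t_y$ is constant. This is impossible, since $t_y$ has finite fibers. Any uniform limit of the $e_{y_i}$ parametrizes a continuous section of $t_y$ over $[s(y),s'(y)]$ through $z(y)$, so it equals $e_y$. The Arzel\`a--Ascoli theorem gives the convergence.

It follows that the endpoints of each edge are given on $P$ by two fixed functions $v_i,v_j$. The function $y\mapsto y$ and the constant functions with values in $B$ are also among the $v_i$. For one $y_0\in P$, choose an edge path in $C_{y_0}$ from $y_0$ to some $b\in B$. The corresponding edges of $C_y$ form a path in $S$ from $y$ to $b$ that depends continuously on $y\in P$. This is the required homotopy.
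\end{proof}

\section{Completeness of the universal quartic}\label{sec:complete}

\begin{theorem}\label{thm:complete}
A complex on a compact space is tame if and only if it is generated.
\end{theorem}

We begin with the constant sheaves. Until the end of the proof of this theorem, $X\subset I^m$ is a compact space and $\pi$ denotes the projection to $X$.

\subsection{Constant sheaves on definable sets}

\begin{lemma}\label{lem:algebraic}
\begin{enumerate}
\item Let $Y\subset X\times\R^k$ be the common zero set of a list of circuits. Suppose that $|y|\le2^{2^q}$ on $Y$, with $q$ polynomial. Then $R\pi_*\Q_Y$ is a direct summand of an elementary complex.
\item If $M$ is a product of spheres and $F$ is generated on $X\times M$, then $R\pi_*F$ is generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Introduce a variable for each gate. This changes $Y$ by a homeomorphism over $X$, and makes the equations $P_i$ at most quadratic in $y$. We still have $\|y\|<R=2^{2^{q'}}$ on $Y$, with $q'$ polynomial. Homogenize the $P_i$ to degree two with a variable $y_0$, and put
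\[
\phi(x)=\sum_iP_i^h(x;y_0,y)^2+\bigl(\|y\|^2+w^2-R^2y_0^2\bigr)^2 .
\]
At a zero of this quartic form on the unit sphere, $y_0\ne0$ and $w\ne0$. The zeros with $y_0>0$ and $w>0$ form an open and closed subset, which is homeomorphic to $Y$ over $X$.

(2) By Lemma \ref{lem:formal} we may assume that $F$ is elementary. By proper base change, $R\pi_*F$ then has the form treated in (1).
\end{proof}

Let $\mathbf T^k=(\Sp^1)^k\subset I^{2k}$. For a set $Y$ over $X$, let $Y^j$ be its $j$-fold fiber power.

\begin{lemma}\label{lem:descent}
Let $Y$ be either a compact semi-algebraic subset of $X\times\R^k$, or an open semi-algebraic subset of $X\times\mathbf T^k$. Put $Z=\pi(Y)$. If the list $(R\pi_!\Q_{Y^j})_{1\le j\le m+1}$ is generated, then so is $\Q_Z$.
\end{lemma}

\begin{proof}
We first note that $\Ext^i(A,B)=0$ for $i>m$ and all constructible sheaves $A,B$ on $X$. Indeed, for a suitable triangulation they are representations of the face poset, whose chains have length at most $m$. So $A$ has a resolution of length at most $m$ by sums of sheaves $\Q_U$ with $U$ an open star, and $B$ has no higher cohomology on open stars \cite[Section 8.1]{KS}.

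In the compact case put $E=R\pi_*\Q_Y$, and complete the unit of adjunction to a triangle $J\to\Q_Z\to E$. In the open case put $E=R\pi_!\Q_Y[k]=R\pi_!\pi^!\Q_Z$, and complete the counit to a triangle $E\to\Q_Z\to J$. The stalks of $J$ on $Z$ are shifts of the reduced cohomology, respectively homology, of the nonempty fibers of $Y$. Hence $J$ lies in degrees $\ge1$ in the first case and $\le-1$ in the second. By the vanishing of $\Ext$, the tensor power
\[
J^{\otimes(m+1)}\to\Q_Z,\qquad\text{respectively}\qquad\Q_Z\to J^{\otimes(m+1)},
\]
is zero. So $\Q_Z$ is, up to shift, a summand of the cone of this map. By the octahedral axiom, the cone is an iterated extension of shifts of $E\otimes J^{\otimes i}$ for $0\le i\le m$.

The unit or counit splits after pull-back to $Y$, by the triangle identities of the adjunction. (In the open case, $\pi^!=\pi^{-1}[k]$.) By the projection formula, it splits after tensoring with $E$. So $E\otimes J$ is a summand of $E\otimes E[\pm1]$. Iterating, $E\otimes J^{\otimes i}$ is a summand of $E^{\otimes(i+1)}[\pm i]$. By the K\"unneth formula, the latter is a polynomial shift of $R\pi_!\Q_{Y^{i+1}}$. Now apply Lemma \ref{lem:formal}.
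\end{proof}

\begin{proposition}\label{prop:constant}
If $K\subset X$ is closed and definable, then $\Q_K$ is generated.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:compact}, $K=X\cap\{G\ge0\}$ for a minimax function $G$. We use induction on its number of blocks, for all $X$ at once.

Suppose that there are no blocks. Introduce variables for the gates. Express $w=|v|$ by $w^2=v^2$ and $w=s^2$, and express $G\ge0$ by $G=s_0^2$. Then $K=\pi(Y)$, where $Y$ and its fiber powers satisfy the hypothesis of Lemma \ref{lem:algebraic}(1). So Lemma \ref{lem:descent} applies.

Otherwise $G$ is the maximum or minimum of $G'(x,y)$ over $y\in I^k$. Since $\mathbf T^k$ projects onto $I^k$, we may let $y$ range over $\mathbf T^k$. For a maximum, put $Y=\{G'\ge0\}$. Then $\pi(Y)=K$, and
\[
Y^j=\bigl\{\min_{i\le j}G'(x,y_i)\ge0\bigr\}\subset X\times\mathbf T^{jk}.
\]
For a minimum, put $Y=\{G'<0\}$. Then $\pi(Y)=X\setminus K$, and $Y^j$ is the complement of $\{\max_{i\le j}G'(x,y_i)\ge0\}$. These functions have fewer blocks than $G$.

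The constant sheaf on a whole compact space is generated. So the constant sheaf on a closed subset is generated if and only if the one on its complement is. In both cases, the induction hypothesis now shows that the list $(\Q_{Y^j})$ is generated. Lemmas \ref{lem:algebraic}(2) and \ref{lem:descent} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $F$ be tame, and take a layering on whose layers it is locally constant. Refine each layer by Theorem \ref{thm:contract}. This gives a layering of $X$ such that each cohomology sheaf $\mathcal H^i(F)$ is constant on each component of each layer $S$. The components are open and closed in $S$. Hence $\mathcal H^i(F)\otimes\Q_S$ is a summand of $\Q_S^{\oplus N}$, with $N$ exponential. The list of sheaves $\Q_S$ is generated by Proposition \ref{prop:constant}. Finally, $F$ is an iterated extension of the polynomially many complexes $\mathcal H^i(F)\otimes\Q_S[-i]$. So $F$ is generated.

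Conversely, consider an elementary complex $E=\phi^{-1}\mathcal Q_k$. It satisfies (T1) by Milnor's bound on Betti numbers \cite{Milnor}. Let $\rho(x)$ be the minimum of $1$ and the positive critical values of $\phi(x)^2$ on $\Sp^k$. This function is definable, and it is positive because there are finitely many critical values. We claim that $E$ is locally constant on any semi-algebraic set $S$ on which $\rho$ is locally bounded away from zero.

Fix $x_0\in S$ and $t>0$ such that $t<\rho(x)$ for all $x\in S$ near $x_0$. Put $Y_x^t=\{y\in\Sp^k:\phi(x)(y)^2\le t\}$. By Ehresmann's theorem, applied over the space of forms, these sets form a locally trivial bundle $Y^t$ near $x_0$. For $x\in S$ near $x_0$ and $0<t'<t$, the set $Y_x^{t'}$ is a deformation retract of $Y_x^t$. By continuity of cohomology, $H^*(Y_x^t)\to H^*(Y_x^0)$ is an isomorphism. By proper base change, $R\pi_*\Q_{Y^t}\to E$ is an isomorphism on $S$ near $x_0$. This proves the claim.

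Given a tower, apply Proposition \ref{prop:layer} to the minimum of the functions $\rho$ of its elementary complexes. All these complexes are locally constant on the layers. So are the tower and its summands, and they satisfy (T1).
\end{proof}

\subsection{Stability under the six operations}

\begin{theorem}\label{thm:six}
Tameness is preserved by Verdier duality $\mathbb D$, by $\otimes$ and $\RHom$, and by $Rf_!,Rf_*,f^{-1},f^!$ for every continuous definable map $f$ of spaces.
\end{theorem}

\begin{proof}
Let $f:X\to X'$ be such a map, and let $F$ be tame on $X\subset I^m$. Using $f$ and stereographic projection, embed $X$ as a locally closed subset of $\overline{X'}\times\Sp^m$. The extension of $F$ by zero is tame. Its direct image on $\overline{X'}$ is tame by Theorem \ref{thm:complete} and Lemma \ref{lem:algebraic}(2). The restriction of this direct image to $X'$ is $Rf_!F$.

For duality we may extend by zero and assume that $X$ is compact. Let $B(x,r)$ be the open ball in $X$. Pull $F$ back, along $z$, to the spaces
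\[
\{(x,r,z):|z-x|=r\},\qquad\{(x,r,z):|z-x|<r\}
\]
in $X\times(0,1)\times X$. Let $G$ and $G'$ be the direct images with proper support on $X\times(0,1)$. They are tame by the first paragraph. Take a map $\iota$ as in (T2) for $G$. Let $\rho(x)>0$ be the largest $r\le1$ such that $\iota$ is constant on $\{x\}\times(0,r)$.

A locally constant complex on a half-open interval has no cohomology with compact support. Applying this to $G$ on $\{x\}\times[r,r')$ shows that $H_c^*(B(x,r),F)\to H_c^*(B(x,r'),F)$ is an isomorphism for $0<r<r'<\rho(x)$. By duality,
\begin{equation}\label{eq:ball}
H_c^{-i}(B(x,r),F)^\vee\cong H^i(B(x,r),\mathbb DF)\xrightarrow{\ \sim\ }\mathcal H^i(\mathbb DF)_x
\qquad(0<r<\rho(x)).
\end{equation}
So (T1) for $G'$ gives (T1) for $\mathbb DF$.

Take a layering on whose layers $\rho$ is continuous. Fix $x$ and $r<\rho(x)/4$. For $y$ near $x$ in the same layer, we have $\rho(y)>4r$ and
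\[
B(x,r)\subset B(y,2r)\subset B(x,3r)\subset B(y,4r).
\]
By \eqref{eq:ball}, any two consecutive restriction maps on the cohomology of $\mathbb DF$ compose to an isomorphism. So the middle one is an isomorphism. Thus $H^i(B(x,3r),\mathbb DF)\to\mathcal H^i(\mathbb DF)_y$ is an isomorphism for all such $y$, and $\mathbb DF$ is locally constant on the layer.

The remaining cases follow from Lemma \ref{lem:formal} and the identities $Rf_*=\mathbb DRf_!\mathbb D$, $f^!=\mathbb Df^{-1}\mathbb D$ and $\RHom(F,G)=\mathbb D(F\otimes\mathbb DG)$.
\end{proof}

\section{The collapse and Toda's theorem}\label{sec:collapse}

It remains to write a tower as one direct image. The stalks of a mapping cone depend on the ranks of a morphism, which a machine cannot be expected to know. We avoid this by placing the source and the target on adjacent strata.

\begin{lemma}[Gluing]\label{lem:glue}
Let $A$ and $B$ be complexes on $X\times\R^a$ and $X\times\R^b$ whose stalks vanish outside $U=X\times(-2,2)^a$ and $K=X\times[-2,2]^b$, respectively. Put $Z=U\times_XK$. For every morphism $u:R\pi_!A\to R\pi_!B$ there is a complex $H$ on $X\times\R^{a+b+1}$ such that:
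\begin{enumerate}
\item $R\pi_!H\cong\cone(u)[-1]$;
\item $H$ restricts to the pull-back of $A$ on $Z\times\{0\}$, to the pull-back of $B[a]$ on $Z\times(0,1)$, and to zero elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
View $A$ on $U$ and $B$ on $K$. Let $\alpha:U\to X$, $\beta:K\to X$, $p:Z\to U$ and $q:Z\to K$ be the projections. The maps $\beta$ and $p$ are proper, and $q^!=q^{-1}[a]$. Adjunction and base change \cite[Section 3.1]{KS} give
\begin{align*}
\Hom(R\alpha_!A,R\beta_*B)&=\Hom(A,\alpha^!R\beta_*B)\\
&=\Hom(A,Rp_*q^!B)=\Hom(p^{-1}A,q^!B).
\end{align*}
Let $\tilde u:p^{-1}A\to q^!B$ correspond to $u$. By the definition of these bijections, $u$ is the composite
\[
R\alpha_!A\to R\alpha_!Rp_*p^{-1}A\xrightarrow{R\pi_!\tilde u}R\alpha_!Rp_*q^!B\cong R\alpha_!\alpha^!R\beta_*B\to R\beta_*B.
\]
The first arrow is an isomorphism because $p$ is a projection along a closed cube. The last is an isomorphism because $\alpha$ is a projection along an open cube. So $R\pi_!\tilde u$ is isomorphic to $u$.

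On $Z\times\R$, let $H[1]$ be the cone of the morphism
\[
(p^{-1}A\boxtimes\Q_{\{0\}})\oplus(q^!B\boxtimes\Q_{[0,1)})\longrightarrow q^!B\boxtimes\Q_{\{0\}}
\]
given by $\tilde u$ and by restriction to $0$. Extend $H$ by zero. Over $0$ the second component is an isomorphism, and over $(0,1)$ only the second summand is present. This gives (2). Since $H_c^*([0,1),\Q)=0$, the direct image of $H$ with proper support on $Z$ is $\cone(\tilde u)[-1]$. This gives (1).
\end{proof}

\begin{proposition}\label{prop:oneimage}
Every tower on a product of spheres $X$ is isomorphic to $R\pi_*H$ for some $H\in\sP$ on $\Sp^k\times X$.
\end{proposition}

\begin{proof}
Let $G_0\to\dots\to G_\ell$ be its chain. The $i$-th cone is $R\pi_!A_i$, where $A_i=\Q_{Z_i}^{\oplus N_i}[d_i]$ and $Z_i\subset X\times\R^{a_i}$ is the zero set of $\phi_i(x)$ on the unit sphere. So $G_i\cong\cone(u_i)[-1]$ for some morphism $u_i:R\pi_!A_i\to G_{i-1}[1]$.

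Put $H_1=A_1$. Obtain $H_i$ from Lemma \ref{lem:glue} with $A=A_i$, $B=H_{i-1}[1]$ and $u=u_i$. Then $R\pi_!H_i\cong G_i$. The stalks of $H_i$ vanish unless all fiber coordinates lie in $[-2,2]$, so the construction can be repeated. Step $i$ adds $a_i+1$ coordinates, and shifts the earlier complex by $a_i+1$. Thus $H_\ell$ lives on $X\times\R^k$ and in polynomial degrees, with $k$ polynomial.

By Lemma \ref{lem:glue}(2), there are disjoint sets $P_1,\dots,P_\ell$ outside which $H_\ell$ has zero stalks. Up to the order of coordinates, $P_i$ is a product of $Z_i$ with points and intervals whose endpoints are in $\{-2,0,1,2\}$. On $P_i$ the complex $H_\ell$ is a constant sheaf of rank $N_i$ placed in one degree.

Partition $X\times\R^k$ by the signs of the polynomially many circuits that describe these sets. The pieces are locally closed and exponential in number. By Remark \ref{rem:advice}, a machine can read the circuits, the ranks and the degrees from its constants. It can then locate a point and output the Poincar\'e polynomial of the stalk in polynomial time. Finally, add zero coordinates so that $k$ is given by a polynomial in $n$, and extend by zero from $\R^k$ to $\Sp^k$. The resulting complex $H$ is in $\sP$, and $R\pi_*H\cong R\pi_!H_\ell$.
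\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Members of $\sP$ are tame. So (a) implies (b) by Lemma \ref{lem:formal} and Theorem \ref{thm:six}. Conditions (b) and (c) are equivalent by Theorem \ref{thm:complete}. Condition (d) puts $F$ in $\Lev{1}$, so it implies (a).

Assume (c), and let $F\oplus F'$ be a tower. We use a standard device from the theory of triangulated categories (cf.\ \cite{Thomason}). The cone of the endomorphism $0\oplus\mathrm{id}_{F'}$ is $F\oplus F[1]$, which is therefore a tower. For $j\ge1$, consider the morphism
\[
(F\oplus F[1])[2j-1]\longrightarrow F\oplus F[2j-1]
\]
that is the identity on $F[2j-1]$ and zero otherwise. Its cone is $F\oplus F[2j+1]$. Hence $F\oplus F[2j+1]$ is an iterated extension of $j+1$ shifts of $F\oplus F[1]$.

Choose a polynomial $a$ such that $F$ lies in degrees $[-a,a]$. Taking $j=a$ and shifting, we see that $F\oplus F[-2a-1]$ is a tower. By Proposition \ref{prop:oneimage}, it is $R\pi_*H$ with $H\in\sP$. The second summand lies in degrees greater than $a$, so $F\cong\tau^{\le a}R\pi_*H$.
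\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows from $\sPH=\Lev{1}$. Part (2) follows from Theorems \ref{thm:main} and \ref{thm:six} and Lemma \ref{lem:formal}. By (d) and induction on $p$, every level $p\ge1$ contains $\sPH$, so these levels coincide.

Every language of binary strings in $\mathbf P_\R$ lies in $\mathbf{PSPACE}/\mathrm{poly}$ \cite{CG}. By counting, there are sets $L_n\subset\{0,1\}^n$ that no machine decides in polynomial time. View $\{0,1\}^n$ inside $\R^n\subset\Sp^n$. The sheaf $\Q_L$ is locally constant on $\{0,1\}^n$ and on its complement, so it is tame. It is not in $\sP$, since its stalks decide $L$.

For $v\in\{0,1\}^n$, let $J_v$ be the half-open segment $[v,v+e_1/2)$. Put $G_v=\Q_{J_v}$ if $v\notin L$, and $G_v=\Q_{\{v\}}\oplus\Q_{J_v\setminus\{v\}}$ if $v\in L$. The two choices have the same stalks. Hence $G=\bigoplus_vG_v$ is in $\sP$, and so is $F=\Q_{\{0,1\}^n}$. The degree zero cohomology of $\RHom(F,G)_v$ is the space of sections of $G$ supported at $v$. It is nonzero exactly when $v\in L$. So $\RHom(F,G)\notin\sP$.
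\end{proof}

\begin{remark}
The analog of Valiant's conjecture in \cite[Section 2]{Basu} also holds, by the degree argument of \cite{CSS}. For a nontrivial additive invariant $\mathrm{inv}$ we have $\mathrm{inv}(\mathrm{pt})\ne0$. Integrating out $z$ from the characteristic function of the system $z_0=x$, $z_{i+1}=z_i^2$, $z_n=y$ gives $\mathrm{inv}(\mathrm{pt})$ times the characteristic function of the irreducible curve $y=x^{2^n}$. Any formula for this function involves a nonzero polynomial that vanishes on the curve, and so has degree at least $2^n$. The notion of size used there is at least the degree.
\end{remark}

\section{Conclusion and future directions}

The sheaf-theoretic hierarchy has exactly two levels. The upper one is stable under the six operations, has an intrinsic description, and is generated by one explicit family.

Three questions are not settled here. The first is whether the collapse persists when gluing morphisms are required to be efficiently computable. The second is Basu's conjecture that the universal quartic complex itself lies outside $\sP$. This does not follow from completeness, because our notion of generation does not preserve $\sP$. The third is the problem of B\"urgisser and Cucker \cite{BC} of whether $\PH$ can be decided with an oracle that only counts real solutions. The class $\#\sP$ allows a truncation after the direct image, and our proof needs it.

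\end{document}
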